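# Sharp orthonormal spectral cluster bounds on logarithmic windows

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a closed manifold without conjugate points, we prove optimal $L^{q/2}$ bounds for densities $\sum\nu_j|u_j|^2$ of orthonormal systems in spectral windows of width $1/\log\lambda$. The bounds cover every $2\le q\le\infty$ and every summability exponent for $(\nu_j)$. This extends a theorem of Cuenin, Nguyen and Su to the endpoint summability exponent, to the critical and subcritical ranges of $q$, and to a larger class of manifolds.

## 1. Introduction

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\ge2$, and let $P=\sqrt{-\Delta_g}$. Let $C_{q,\beta}(\lambda,\varepsilon)$ be the best constant in
$$\Big\|\sum_j\nu_j|u_j|^2\Big\|_{L^{q/2}(M)}\le C_{q,\beta}(\lambda,\varepsilon)\|\nu\|_{\ell^\beta},$$
where $(u_j)$ is any orthonormal system in $\operatorname{Ran}\mathbf 1_{[\lambda,\lambda+\varepsilon]}(P)$. Put $q_c=\frac{2(n+1)}{n-1}$ and
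$$\alpha(q)=\begin{cases}\frac{2q}{q+2},&2\le q\le q_c,\\[2pt] \frac{q(n-1)}{2n},&q_c\le q\le\infty,\end{cases}\qquad \delta(q)=\frac{n-1}2\Big(1-\frac1{\alpha(q)}\Big).$$
Thus $\delta(q)$ is Sogge's exponent.

### Previous results

Frank and Sabin [FS1] proved $C_{q,\alpha(q)}(\lambda,1)\lesssim\lambda^{2\delta(q)}$ on every $M$. For $\varepsilon=1/\log\lambda$ the following is known.

* **One function ($\beta=1$).** In nonpositive curvature, $C_{q,1}\lesssim\varepsilon\lambda^{2\delta(q)}$ for $q>q_c$ (Bérard [Be], Hassell–Tacy [HT]). For $2<q\le q_c$, Huang and Sogge [HS] proved $C_{q,1}\lesssim(\varepsilon\lambda)^{2\delta(q)}$ in nonpositive curvature and $C_{q,1}\lesssim\varepsilon\lambda^{2\delta(q)}$ in negative curvature. C. Zhang [Zh] recently extended these two bounds to manifolds without conjugate points and to Anosov geodesic flows, respectively.
* **The endpoint $\beta=\alpha(q)$.** In nonpositive curvature and for $q\ge q_c$, Ren and A. Zhang [RZ] gained a factor $\varepsilon^{1-q_c/q}$ over the Frank–Sabin bound. They noted that the power of $\varepsilon$ cannot exceed $1-1/\alpha(q)$, and raised the problem of obtaining a gain at $q_c$.
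* **Below the endpoint.** In nonpositive curvature, Cuenin, Nguyen and Su [CNS] proved $C_{q,\beta}\lesssim\varepsilon\lambda^{2\delta(q)}$ for $q>q_c$ and $\beta<\alpha(q)$.

### New results

**Theorem 1.** *Suppose that $M$ has no conjugate points. Let $\lambda\ge e$, $1/\log\lambda\le\varepsilon\le1$, $2\le q\le\infty$ and $1\le\beta\le\infty$. The following hold with constants depending only on $M,q,\beta$.*

**(a)** *If $\beta\ge\alpha(q)$, then $C_{q,\beta}\lesssim(\varepsilon\lambda^{n-1})^{1-1/\beta}$. In particular,*
$$\Big\|\sum_j\nu_j|u_j|^2\Big\|_{L^{q/2}}\lesssim\varepsilon^{1-1/\alpha(q)}\lambda^{2\delta(q)}\|\nu\|_{\ell^{\alpha(q)}}.$$

**(b)** *If $\beta<\alpha(q)$ and $q\le q_c$, then $C_{q,\beta}\lesssim(\varepsilon\lambda)^{2\delta(q)}$.*

**(c)** *If $\beta<\alpha(q)$, and either $q>q_c$ or the geodesic flow is Anosov, then $C_{q,\beta}\lesssim\varepsilon\lambda^{2\delta(q)}$.*

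To my knowledge, the following cases are new even in negative curvature:

* the endpoint bound in (a), for every $2<q<\infty$;
* the sharp bounds for $2<q\le q_c$ and $1<\beta<\alpha(q)$.

At $q_c$, part (a) gains $(\log\lambda)^{-1/(n+1)}$. This solves the problem of [RZ] for logarithmic windows, with the best possible power. The theorem contains all the logarithmic bounds listed above, and the proof does not use them.

**Sharpness.** Let $\varepsilon=1/\log\lambda$. By Weyl's law, the window contains $D\gtrsim\varepsilon\lambda^{n-1}$ eigenvalues along some sequence $\lambda\to\infty$. A full basis with $\nu_j=1$ gives $C_{q,\beta}\gtrsim D^{1-1/\beta}$, by Hölder's inequality. So (a) is sharp on every $M$. Since $C_{q,\beta}\ge C_{q,1}$, the one-function lower bounds in [HS] show that (b) is sharp on every flat manifold and that (c) is sharp whenever it applies.

Parts (b) and (c) follow from a stronger statement.

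**Theorem 2.** *In the setting of Theorem 1, let $q>2$. Put $\kappa=1$ if $q>q_c$ or the flow is Anosov, and $\kappa=2\delta(q)$ otherwise. There is $c>0$ such that*
$$\Big\|\sum_j\nu_j|u_j|^2\Big\|_{L^{q/2}}\lesssim\lambda^{2\delta(q)}\big(\varepsilon^\kappa\|\nu\|_{\ell^{\alpha(q)}}+\lambda^{-c}\|\nu\|_{\ell^1}\big).$$

So for systems of at most $\lambda^{c/2}$ functions, the one-function constant holds even at $\beta=\alpha(q)$.

### Method

By duality we estimate the eigenvalues of $\Pi V\Pi$, where $\Pi$ is the spectral projector. We split the weight $V$ into a part carried by few geodesic tubes and a part with little mass on any tube.

For the second part, a bilinear singular value estimate lets us replace $V$ by a smoother weight (§3). Jensen's inequality then reduces the problem to a trace in which long times are negligible (§4). The first part is treated by dispersion along single geodesics (§5).

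The use of bilinear estimates to separate directions comes from [BS, HS]. The cone transversality in §3 is the geometric fact behind the bilinear restriction theorems of Wolff [W] and Tao [T]. The idea of treating Jacobi determinants by fractional integration in time is from [Zh]. The analytic family in §5 is modelled on [FS2].

## 2. Preliminaries

### 2.1. Conventions

Write $m=n-1$, $p=n+1$, $h=1/\lambda$ and $U(t)=e^{it(\lambda-P)}$. We may assume that $\lambda$ is large. It suffices to prove the theorems for
$$\Pi=\mathbf 1_{[\lambda,\lambda+1/T]}(P),\qquad T\in\mathbb N,\quad T\le c_0\log\lambda,$$
with $\varepsilon$ replaced by $1/T$ and $c_0>0$ small. Indeed, one can then take $T=\max(1,\lfloor c_0/\varepsilon\rfloor)$.

We use the following fixed powers of $h$:
$$\sigma=h^{\frac1{20n}},\quad r=\sigma^{\frac1{2n+8}},\quad\theta=r^{\frac1{60n}},\quad w=\theta^{1/6},\quad L=w^{-1/4},\quad r_1=L^{-\frac1{4n}}.$$
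Only finitely many factors $e^{CT}\le\lambda^{Cc_0}$ occur. We choose $c_0$ last, so that they are as small a power of $\lambda$ as needed. The letter $c$ denotes positive constants independent of $c_0$.

We write $\|\cdot\|_s$ for Lebesgue and sequence norms, $\|\cdot\|_{S^s}$ for Schatten norms, and $\|\cdot\|$ for the operator norm. For $V\ge0$, let $\mu_1(V)\ge\mu_2(V)\ge\dots$ be the eigenvalues of $\Pi V\Pi$. If $\nu_1\ge\nu_2\ge\dots\ge0$ and $\rho=\sum\nu_j|u_j|^2$, then
$$\int V\rho\le\sum_j\nu_j\mu_j(V).\tag{1}$$
It suffices to consider such $\nu$. Put $s=2q/(q-2)$, so that $s/2$ is dual to $q/2$. For $q\le q_c$ we have $s\ge p$, $\alpha(q)'=s$ and $2\delta(q)=m/s$.

Fix $t_0>0$ such that $100t_0<\min(1,\operatorname{inj}M)$ and each function $d(o,\cdot)^2$ is uniformly convex on $B(o,100t_0)$. Let $\chi=\chi_1(P-\lambda)$, where $\chi_1$ is a real Schwartz function with $\chi_1\ge1$ on $[0,1]$ and Fourier support in $[-t_0/2,t_0/2]$. Every $u\in\operatorname{Ran}\Pi$ equals $\chi\tilde u$ with $\tilde u\in\operatorname{Ran}\Pi$ and $\|\tilde u\|_2\le\|u\|_2$. Put
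$$K=\chi^2=\int k_0(t)U(t)\,dt,\qquad\operatorname{supp}k_0\subset[-t_0,t_0].$$
Fix an even $\eta\in C_c^\infty((-2,2))$ with $0\le\eta\le1$ and $\eta=1$ on $[-1,1]$. For $\varrho\in\{r,r_1\}$, inserting $\eta(t/\varrho)$ and $1-\eta(t/\varrho)$ gives $K=K_{<\varrho}+K_{>\varrho}$, with $\|K_{<\varrho}\|\lesssim\varrho$.

By a finite partition, we may assume that $V$ is supported in a small coordinate ball $\Omega_0$. Let $\Omega_1,\Omega_2,\Omega$ be its dilates by $2,4,8$. We arrange that $\operatorname{diam}\Omega\le t_0$, that $g$ is within one percent of the Euclidean metric on $\Omega$, and that the volume there is Lebesgue measure. We identify $\Omega$ with one lift to the universal cover $\tilde M$. Euclidean operators act on functions on $M$ after multiplication by a fixed cutoff in $C_c^\infty(\Omega)$ that equals $1$ near $\overline{\Omega_2}$.

Fix an even $0\le\phi\in C_c^\infty(\mathbb R^n)$ with integral $1$, and write $\phi_\ell=\ell^{-n}\phi(\cdot/\ell)$.

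Summing the dual Frank–Sabin bound [FS1] over unit intervals gives, for $W\ge0$,
$$\|WF(P)W\|_{S^{\alpha(q)'}}\lesssim\|W\|_s^2\sum_{k\ge0}(1+k)^{2\delta(q)}\sup_{[k,k+1)}|F|.\tag{2}$$
For $K$, $K_{<\varrho}$ and $K_{>\varrho}$, the sum is $O(\lambda^{2\delta(q)})$.

For an operator $X$ with bounded kernel, interpolation between $S^2$ and $S^\infty$ gives
$$\|WXW\|_{S^s}\le\|X\|^{1-2/s}\sup|X(x,y)|^{2/s}\,\|W\|_s^2,\qquad s\ge2.\tag{3}$$

### 2.2. Geometry and the wave kernel

We identify vectors with covectors by the metric. Let $\Phi_t$ be the geodesic flow and $d$ the distance on $\tilde M$. For a unit vector $v$, let $\mathcal J(t)$ be the normal Jacobi matrix along its geodesic with $\mathcal J(0)=0$ and $\mathcal J'(0)=I$. Put $J(v,t)=\det\mathcal J(t)$ for $t>0$.

The absence of conjugate points gives the Riccati bound $\|\mathcal J'\mathcal J^{-1}\|\le C$ for $t\ge1/2$ (see [E]). Hence
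$$|\partial_t\log J|\le C,\qquad\|\mathcal J(t)^{\pm1}\|\le e^{Ct}\qquad(t\ge1/2).\tag{4}$$
For times and distances $O(T)$, each fixed derivative of $\Phi_t$, $J$, $\exp$ and $\exp^{-1}$ is therefore $O(e^{CT})$. A ball of radius $O(T)$ contains at most $e^{CT}$ lifts of a point.

If the flow is Anosov, the stable bundle is transverse to the vertical bundle [Kl]. Together with the Riccati bound, this gives
$$J(v,t)\gtrsim e^{ct}\qquad(t\ge1/2).\tag{5}$$

In general, with $j(t)=J(v,t)^{1/m}$, we have
$$J(\Phi_av,b-a)^{1/m}\ge j(a)j(b)\int_a^bj(t)^{-2}dt,\qquad0<a<b.\tag{6}$$
To see this, note that
$$\mathcal J(t)\Big(\int_a^t(\mathcal J^\top\mathcal J)^{-1}\Big)\mathcal J(a)^\top$$
is the Jacobi matrix that vanishes at $a$ with derivative $I$. Then apply Minkowski's determinant inequality to the integral.

We use the Hadamard–Bérard parametrix [Be] in the following standard form. See [Bo] and [Ke, §3 and Appendix B] for manifolds without conjugate points and for the derivative bounds.

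**Lemma 3.** *Let $h^{1/4}\le\varrho\le1$, and let $b$ be supported in $\{\varrho\le|t|\le2T\}$ with $|b^{(k)}|\lesssim_k\varrho^{-k}$. For each fixed $\ell$, the kernel of $\int b(t)U(t)\,dt$ is*
$$\lambda^{m/2}\sum_{\gamma,\pm}e^{\pm i\lambda d(x,\gamma y)}a_\pm(x,\gamma y)+O(h^\ell e^{CT}),$$
*where $\gamma$ runs over deck transformations. The amplitude $a_\pm$ vanishes unless $\pm d\in\operatorname{supp}b$, and $|\nabla^ka_\pm|\le\varrho^{-m/2-k}e^{C_kT}$. If $\varrho\ge1/2$, then $|a_\pm|\le CJ^{-1/2}+he^{CT}$, with $J$ taken along the connecting geodesic.*

To obtain this form, replace $e^{-itP}$ by $2\cos tP$, which changes the kernel negligibly, and lift to $\tilde M$. Near $|t|=d$, the $k$th Hadamard term is a smooth multiple of the normalized distribution $(|t|-d)_+^{k-(n+1)/2}$, with leading coefficient a constant times $J^{-1/2}$ when $k=0$. Taylor expansion at $t=\pm d$ then gives an expansion in powers of $h/\varrho$.

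For $K_{>\varrho}$ on $\Omega\times\Omega$, we apply the lemma with $T=1$, and only $\gamma=\mathrm{id}$ occurs.

### 2.3. Local and global parts

Choose a Schwartz function $a\ge\mathbf 1_{[0,1]}$ with Fourier support in $[-1,1]$. Inserting $\eta(t)$ and $1-\eta(t)$ in its Fourier integral gives
$$a(T(P-\lambda))=A_0+A_1,\qquad\|A_0\|\lesssim T^{-1},\quad\|A_1\|\lesssim1.$$
Put $G=KA_1$. Its time profile is supported in $1/2\le|t|\le2T$. By (2) and Lemma 3,
$$\Pi\le\chi A_0\chi+G,\qquad\|W\chi A_0\chi W\|_{S^{\alpha(q)'}}\lesssim\frac{\lambda^{2\delta(q)}}T\|W\|_s^2,\qquad|G(x,y)|\le\lambda^{m/2}e^{CT}.\tag{7}$$
Since $K(x,x)\lesssim\lambda^m$, restricting to the diagonal gives Bérard's bound
$$\Pi(x,x)\lesssim\lambda^m/T.\tag{8}$$

Fix $0<\mathfrak m\le|\Omega_0|$ and put $N=\lambda^m\mathfrak m^2$. Call $V$ *admissible* if it is supported in $\Omega_0$, $0\le V\le1$, and $\|V\|_1\le\mathfrak m$. All constants below are independent of $\mathfrak m$.

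**Lemma 4.** *Let $V$ be admissible, $p\le s<\infty$ and $0<\vartheta\le1$. Suppose that $\mu_{j+k}(V)\le b_j+\vartheta$ for all $j\ge1$, where $b_j\ge0$ and $0\le k\le\vartheta N$. Then*
$$\|\Pi V\Pi\|_{S^s}^s\lesssim\sum_jb_j^s+T^{-s}\lambda^m\|V\|_{s/2}^s+\vartheta e^{CT}N.$$

*Proof.* Let $W=V^{1/2}$, and let $a_j$ and $g_j$ be the singular values of $W\chi A_0\chi W$ and $WGW$. By (7), $\mu_{2j-1}(V)\le a_j+g_j$ and $\sum g_j^2\le e^{CT}N$. Thus
$$\mu_{k+2j}(V)\le\mu_{k+2j-1}(V)\le b_j+a_j+\min(\vartheta,g_j).$$
Since $s\ge3$, we have $\min(\vartheta,g_j)^s\le\vartheta g_j^2$. The first $k$ eigenvalues contribute at most $k$, and (7) bounds $\sum a_j^s$. ∎

### 2.4. Two semiclassical lemmas

Write $\operatorname{Op}(a)=a(x,hD)$. Let $\mathcal S_\sigma$ be the class of symbols supported over $\Omega_2$ with $|\partial^ka|\lesssim_k\sigma^{-|k|}$.

We use the standard calculus for $\mathcal S_\sigma$ and $\mathcal S_{\sigma^2}$, and for the corresponding classes on $M$ ([Zw], [DG, §3]). It gives $\|\operatorname{Op}(a)\|\lesssim\sup|a|+h^{2/5}$. Products and adjoints are given by their principal symbols up to $O(h^{2/5})$ in norm. The same holds for Egorov's theorem, for bounded times and symbols supported in $1/2\le|\xi|_g\le2$.

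**Lemma 5.** *For $a\in\mathcal S_\sigma$,*
$$\|\operatorname{Op}(a)\chi\|^2\lesssim\sup_{v\in S^*M}\int_{-t_0}^{t_0}|a(\Phi_tv)|^2dt+h^{1/4}.$$

*Proof.* As $\chi_1$ is Schwartz, it suffices to test on unit vectors $u$ with spectrum in $|P-\lambda|\le h^{-1/2}$. These satisfy $\|(h^2P^2-1)u\|_2\lesssim h^{1/2}$. By ellipticity we may assume that $a$ is supported in $1/2\le|\xi|_g\le2$. Cauchy–Schwarz and Egorov's theorem give
$$\|\operatorname{Op}(a)\chi u\|_2^2\lesssim\int_{-t_0}^{t_0}\|\operatorname{Op}(a)U(t)u\|_2^2dt=\langle\operatorname{Op}(b)u,u\rangle+O(h^{2/5}),$$
where $b=\int_{-t_0}^{t_0}|a|^2\circ\Phi_t\,dt$.

Write $b=b_0+(|\xi|_g^2-1)b_1$, where $b_0$ is $b(x,\xi/|\xi|_g)$ times a fixed radial cutoff. Then $b_0$ and $\sigma b_1$ obey the $\mathcal S_\sigma$ bounds. The first term contributes $O(\sup_{S^*M}b+h^{2/5})$, and the second contributes $O(h^{2/5}/\sigma)$. ∎

**Lemma 6.** *On $\mathbb R^n$ or $\mathbb R^{2n}$, let $a$ obey the $\mathcal S_\sigma$ bounds and have bounded $\xi$-support. Let $\Psi$ be real. Then*
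$$e^{-i\Psi/h}\operatorname{Op}(a)\,b\,e^{i\Psi/h}-\operatorname{Op}\big(b(z)a(z,\zeta+\nabla\Psi(z))\big)$$
*has norm $O\big(h^{4/5}(1+\|\nabla^2\Psi\|_\infty)\|b\|_{C^1}\big)$ on $L^2$ and on $L^\infty$.*

*Proof.* We have $\operatorname{Op}(a)f(z)=\int\check a(z,y)f(z-hy)\,dy$, with $|\check a|\lesssim_\ell\langle\sigma y\rangle^{-\ell}$. Replace $b(z-hy)$ by $b(z)$, and $\Psi(z-hy)-\Psi(z)$ by $-hy\cdot\nabla\Psi(z)$. Minkowski's inequality bounds the error, because
$$\int h(|y|+|y|^2)\langle\sigma y\rangle^{-\ell}dy\lesssim h\sigma^{-2n-2}\le h^{4/5}.\qquad∎$$

## 3. Smoothing the weight

The arguments of this section involve only short times.

**Lemma 7.** *Let $q_1,q_2\in\mathcal S_\sigma$ be real and supported within $O(\theta^5)$ of $(x_0,\xi_1)$ and $(x_0,\xi_2)$, where $|\xi_i|\lesssim1$ and $\theta^2/2\le|\xi_1-\xi_2|\le1/2$. Put $Q_i=\operatorname{Op}(q_i)$. Let $f$ be real and supported in $\Omega_2$, with $|f|\lesssim1$. Then*
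$$X=\chi Q_2^*fQ_1\chi$$
*has at most $Cr^3\lambda^m\|f\|_2^4$ singular values larger than $Cr^{1/2}$.*

*Proof.* **Step 1: cones.** Given $z\in\Omega_2$, $\zeta\in\mathbb R^n$ and a sign, put
$$\omega(x)=\pm\nabla_zd(z,x),\qquad F(x)=|\omega(x)+\zeta|_z^2-1=2\langle\omega(x),\zeta\rangle_z+|\zeta|_z^2.$$
By a *cone* we mean a set
$$Z=\{x\in\Omega_2:\ d(z,x)\ge r,\ (z,\omega(x))\in\operatorname{supp}q_1,\ (z,\omega(x)+\zeta)\in\operatorname{supp}q_2,\ |F(x)|\le2\sigma\}.$$
We claim that every cone satisfies
$$\|\mathbf 1_ZQ_2\chi\|^2\lesssim\sigma r^{-4}.\tag{9}$$
Let $e_Z$ be a cutoff, smooth at scale $\sigma$, that equals $1$ on $Z$ and is supported within $O(\sigma)$ of $Z$. By Lemma 5, it suffices to bound the time that a unit speed geodesic $(x(t),\xi(t))$, $|t|\le t_0$, spends in $\operatorname{supp}(e_Zq_2)$.

Consider such a time. Since $|\nabla\omega|\lesssim1/r$ near $Z$, we have $d(z,x)\ge r/2$ and $|F|\lesssim\sigma/r$. Also, up to errors $O(\theta^5)$,
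$$x=z=x_0,\qquad\omega=\xi_1,\qquad\xi=\omega+\zeta=\xi_2.$$
Let $Y(t)=\exp_z^{-1}x(t)$, so that $\omega=\mp Y/|Y|$. Then $\dot Y=\omega+\zeta+O(\theta^5)$ and $|\dot Y|=1+O(\theta^5)$. Since $\theta^2\lesssim|\dot Y-\omega|\le1$, the component $\dot Y^\perp$ orthogonal to $\omega$ has length $\gtrsim\theta^2$. Therefore
$$\Big|\frac{d}{dt}F(x(t))\Big|=\frac{2|\langle\zeta,\dot Y^\perp\rangle|}{|Y|}=\frac{2\big(|\dot Y^\perp|^2+O(\theta^5)\big)}{|Y|}\gtrsim\theta^4.$$
The second derivative is $O(r^{-2})$ as long as $d(z,x)\ge r/4$.

Divide $[-t_0,t_0]$ into intervals of length about $c\theta^4r^2$. On an interval containing such a time, the lower bound on the derivative holds throughout. So these times have measure $O(\sigma r^{-1}\theta^{-4})$ in that interval. The total is $O(\sigma r^{-3}\theta^{-8})=O(\sigma r^{-4})$, which proves (9).

**Step 2: removing heavy cones.** As long as some cone contains more than $\sigma^{1/2}\|f\|_2^2$ of the remaining mass of $f^2$, remove it. This gives $f=f'+f''$ with $f'f''=0$, where $f'$ is carried by at most $\sigma^{-1/2}$ cones and
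$$\int_Z|f''|^2\le\sigma^{1/2}\|f\|_2^2\quad\text{for every cone }Z.\tag{10}$$
By (9), $\|\chi Q_2^*f'\|^2\lesssim\sigma^{1/2}r^{-4}=r^n\le r^2$. Since also $\|K_{<r}\|\lesssim r$, we obtain, in operator norm,
$$XX^*=RQ_2\chi+O(r),\qquad R=\chi Q_2^*f\,(Q_1K_{>r}Q_1^*)\,f''.$$
It remains to prove
$$\|R\|_{S^2}^2\lesssim r^{-m}\sigma^{1/2}\lambda^m\|f\|_2^4=r^5\lambda^m\|f\|_2^4.\tag{11}$$
Indeed, $RQ_2\chi$ then has $O(r^3\lambda^m\|f\|_2^4)$ singular values above $r$.

**Step 3: proof of (11).** Use Lemma 3 for $K_{>r}$, and then Lemma 6 on $\mathbb R^{2n}$, applied to the constant function $1$. The phase $\pm d$ may be cut off outside a neighbourhood of the support of the amplitude, with Hessian $O(1/r)$. We obtain
$$(Q_1K_{>r}Q_1^*)(z,x)=\lambda^{m/2}\Big(\sum_\pm e^{\pm i\lambda d(z,x)}b_x^\pm(z)+O(h^{1/2})\Big),$$
$$b_x^\pm(z)=a_\pm(z,x)\,q_1(z,\pm\nabla_zd)\,q_1(x,\mp\nabla_xd).$$

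Let $\tilde q=q_2\,\eta((|\xi|_g^2-1)/\sigma)$. As $q_2-\tilde q$ vanishes on $S^*M$, Lemma 5 gives
$$\|\chi Q_2^*u\|_2\lesssim\|\operatorname{Op}(\tilde q)u\|_2+h^{1/8}\|u\|_2.$$
Apply this to $u=fb_x^\pm e^{\pm i\lambda d(\cdot,x)}$ and use Lemma 6 on $L^2(\mathbb R^n)$. Computing the Hilbert–Schmidt norm column by column, we find
$$\lambda^{-m}\|R\|_{S^2}^2\lesssim\sum_\pm\int|f''(x)|^2\|\operatorname{Op}(c_x^\pm)f\|_2^2\,dx+r^{-m}h^{1/4}\|f\|_2^4,$$
where
$$c_x^\pm(z,\zeta)=b_x^\pm(z)\,\tilde q\big(z,\zeta\pm\nabla_zd(z,x)\big).$$
These symbols lie in $r^{-m/2}\mathcal S_{\sigma^2}$, uniformly in $x$. For fixed $(z,\zeta)$, the set of $x$ with $c_x^\pm(z,\zeta)\ne0$ lies in a cone. So (10) gives
$$\sup_{z,\zeta}\int|f''(x)|^2|c_x^\pm(z,\zeta)|^2dx\lesssim r^{-m}\sigma^{1/2}\|f\|_2^2.$$
By the calculus,
$$\Big\|\int|f''(x)|^2\operatorname{Op}(c_x^\pm)^*\operatorname{Op}(c_x^\pm)\,dx\Big\|\lesssim r^{-m}(\sigma^{1/2}+h^{2/5})\|f\|_2^2.$$
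Testing this operator on $f$ proves (11). ∎

**Proposition 8.** *Let $V$ be admissible and put $V^\sharp=V*\phi_{h/\theta}$. There is an integer $0\le k\le\theta N$ such that*
$$\mu_{j+k}(V)\le C\mu_j(V^\sharp)+C\theta\qquad(j\ge1).$$

*Proof.* By the min–max principle, it suffices to show that
$$\int V|\chi u|^2\lesssim\int V^\sharp|\chi u|^2+\theta$$
for all unit vectors $u$ in a subspace of codimension at most $\theta N$.

Up to $O(h)$ in $L^2(\Omega_2)$, the function $\chi u$ is a fixed finite sum of functions $v=\psi(hD)\chi u$, where $\psi\in C_c^\infty$ is real and its support has diameter at most $1/4$. Fix one such $\psi$. Cauchy–Schwarz bounds $|v|^2$ by the convolution of $|\chi u|^2$ with a rapidly decreasing kernel at scale $h$. Since $|\nabla V^\sharp|\lesssim\theta/h$, this gives
$$\int V^\sharp|v|^2\lesssim\int V^\sharp|\chi u|^2+\theta.$$

Write $V-V^\sharp=f_0+f$, where $f_0=\eta(|hD|/\theta^2)(V-V^\sharp)$. The kernel of this multiplier has scale $h/\theta^2$, so convolving it with $\phi_{h/\theta}$ changes it by $O(\theta)$ in $L^1$. Hence $\|f_0\|_\infty\lesssim\theta$.

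The function $f$ is real and $O(1)$, satisfies $\|f\|_2^2\lesssim\mathfrak m$, and is $O(h^\infty)$ outside $\Omega_1$. It has no frequencies of size less than $\theta^2\lambda$.

Split $\psi=\sum\psi_i$ into bumps at scale $\theta^5$, and split $v=\sum v_i$ accordingly. Then $\int fv_i\overline{v_{i'}}=0$ unless the centres of the two bumps are at least $\theta^2/2$ apart. In the remaining terms insert a partition $\sum e_l(x)^2=1$ of $\Omega_1$ at scale $\theta^5$.

Up to $O(h)$, this writes $\int f|v|^2$ as a sum of $O(\theta^{-15n})=O(r^{-1/4})$ terms $\langle Xu,u\rangle$, with $X$ as in Lemma 7. On a subspace of codimension $O(r^{11/4}N)$ they are all $O(r^{1/2})$, so their sum is $O(r^{1/4})$. Both bounds are stronger than required. ∎

## 4. Weights with little mass on tubes

A *$w$-tube* is the $w$-neighbourhood of a complete geodesic in $\tilde M$.

**Proposition 9.** *Let $V$ be admissible, with mass at most $\mathfrak m/L$ on every $w$-tube. Then*
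$$\|\Pi V\Pi\|_{S^p}^p\lesssim T^{-1}\lambda^m\|V\|_{p/2}^p+h^cN.\tag{12}$$
*If $N\le1/r_1$, then also $\mu_1(V)\lesssim r_1^{1/2}$.*

*Proof.* The weight $V^\sharp$ has mass at most $\mathfrak m/L$ on every $w/2$-tube. It also satisfies $\|\partial^kV^\sharp\|_1\lesssim(\theta\lambda)^{|k|}\mathfrak m$. Put
$$W=(V^\sharp)^{1/2},\qquad H=WKW=H_<+H_>,$$
where the splitting comes from $K=K_{<r_1}+K_{>r_1}$. Write $K_>=K_{>r_1}$.

**Step 1: only nearly straight paths contribute.** Let $\mathcal A(z,y)=\lambda^{m/2}e^{\pm i\lambda d(z,y)}a_\pm(z,y)$ be one of the terms given by Lemma 3 for $K_>$ or for $G$. Let $x\in\Omega_1$ and $y\in\tilde M$ with $d(x,y)\ge w/2$. For $1\le k\le n$ consider
$$\int K_>(x,z_1)V^\sharp(z_1)\cdots K_>(z_{k-1},z_k)V^\sharp(z_k)\,\mathcal A(z_k,y)\,dz_1\cdots dz_k,\tag{13}$$
with $k$ factors $K_>$. Let $e_{x,y}$ be a mollified indicator function that equals $1$ on the $w/4$-tube about the geodesic through $x$ and $y$ and is supported in the $w/2$-tube. We claim that inserting $e_{x,y}(z_k)$ changes (13) by $O(h\mathfrak m^k)$.

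Expand each $K_>$ by Lemma 3, with $\ell$ large. The resulting phases are
$$\Psi=\pm d(x,z_1)\pm\dots\pm d(z_k,y).$$
Suppose that $|\nabla_z\Psi|\le\theta^{1/2}$ at a point in the support of the amplitude. At each $z_i$, the tangent lines of the two adjacent geodesics then make an angle $O(\theta^{1/2})$. Since $x,z_1,\dots,z_k$ lie in $\Omega$, the point $x$ is within $O(\theta^{1/2})$ of the geodesic through $y$ and $z_k$.

Apply $\exp_y^{-1}$ and use $d(x,y)\ge w/2$. The geodesics from $y$ through $x$ and through $z_k$ have tangent lines at $y$ making an angle at most $e^{CT}\theta^{1/2}/w=e^{CT}w^2$. Applying $\exp_y$ shows that $z_k$ lies in the $w/8$-tube about the geodesic through $x$ and $y$.

Thus $|\nabla_z\Psi|\ge\theta^{1/2}$ on the support of $1-e_{x,y}(z_k)$. Each integration by parts gains $\lambda^{-1}\theta^{-1/2}\cdot\theta\lambda=\theta^{1/2}$, since derivatives of $V^\sharp$ are the most costly. A fixed number of integrations proves the claim.

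**Step 2: the operator norm.** The kernel of $K_>V^\sharp K_>$ is $O(\lambda^mr_1^{-m}\mathfrak m)$. When $d(x,y)\ge w/2$, Step 1 with $k=1$ improves this by a factor $1/L$. The remaining pairs $(x,y)$ have $V^\sharp\otimes V^\sharp$-mass at most $\mathfrak m^2/L$. Hence
$$\|H_>\|^4\le\|H_>^2\|_{S^2}^2\lesssim r_1^{-2m}L^{-1}N^2\le r_1^4N^2,$$
and so $\|H\|\lesssim r_1(1+N^{1/2})$.

If $N\le1/r_1$, then $\theta N<1$, and Proposition 8 holds with $k=0$. Since $\mu_1(V^\sharp)\le\|H\|$, we get $\mu_1(V)\lesssim r_1^{1/2}$.

**Step 3: the trace.** Let $B=\chi V^\sharp\chi$. Apply Jensen's inequality in an eigenbasis of $\Pi B\Pi$, and then use $\Pi\le A_0+A_1$. This gives
$$\|\Pi V^\sharp\Pi\|_{S^p}^p\le\operatorname{Tr}(\Pi B\Pi)^p\le\operatorname{Tr}(\Pi B^p)\le\operatorname{Tr}(A_0B^p)+\operatorname{Tr}(H^nWGW).$$
In the last term we used $B^p=\chi WH^nW\chi$. By (2),
$$|\operatorname{Tr}(A_0B^p)|\lesssim T^{-1}\lambda^m\|V\|_{p/2}^p.$$

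Since $V^\sharp\le1$, (2) shows that $H$, $H_<$ and $H_>$ have $S^p$ norms $O(N^{1/p})$. Their operator norms are $O(1)$, $O(r_1)$ and $O(1)$, respectively. As $2n=p+m$, it follows that
$$\|H\|_{S^{2n}}^{2n}+\|H_>\|_{S^{2n}}^{2n}\lesssim N,\qquad\|H_<\|_{S^{2n}}^{2n}\lesssim r_1^mN.$$
Hölder's inequality now gives
$$\|H_>^n\|_{S^2}\lesssim N^{1/2},\qquad\|H^n-H_>^n\|_{S^2}\lesssim r_1^{1/4}N^{1/2}.$$
Since $\|WGW\|_{S^2}\le e^{CT}N^{1/2}$, replacing $H$ by $H_>$ in the trace costs at most $e^{CT}r_1^{1/4}N$.

Expand $G$ by Lemma 3. Up to $O(hN)$, the trace $\operatorname{Tr}(H_>^nWGW)$ is the integral against $V^\sharp(x)\,dx$ of at most $e^{CT}$ expressions (13), with $k=n$ and $y=\gamma x$. Here $\gamma\ne\mathrm{id}$, by the time support of $G$. So Step 1 applies.

At a cost $he^{CT}N$, we may therefore replace $G$ by a kernel $G'(z,x)$ of size at most $\lambda^{m/2}e^{CT}$ which, for each $x$, is supported in at most $e^{CT}$ tubes of radius $w/2$. Then $\|WG'W\|_{S^2}^2\le e^{CT}N/L$. Altogether,
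$$|\operatorname{Tr}(H^nWGW)|\le e^{CT}\big(r_1^{1/4}+h+L^{-1/2}\big)N\lesssim h^cN.$$
This bounds $\|\Pi V^\sharp\Pi\|_{S^p}^p$ by the right side of (12). Proposition 8 and Lemma 4 then give (12). ∎

## 5. Weights carried by few tubes

For a measurable unit covector field $\Xi$ on $\Omega_0$, define
$$D_\Xi u(x)=\int\phi(y)e^{iLy\cdot\Xi(x)}u(x-hLy)\,dy,\qquad x\in\Omega_0.$$
Its symbol is $\hat\phi(L(\xi-\Xi(x)))$, so it selects one direction at each point. Cauchy–Schwarz gives
$$D_\Xi^*VD_\Xi\le V*\phi_{hL}\quad(V\ge0),\qquad\|D_\Xi\|\le1.\tag{14}$$
In this section $p\le s<\infty$. As in Theorem 2, $\kappa=1$ if the flow is Anosov, and $\kappa=m/s$ otherwise.

**Proposition 10.** *For $V\ge0$ supported in $\Omega_0$, and uniformly in $\Xi$,*
$$\|\Pi D_\Xi^*VD_\Xi\Pi\|_{S^s}\lesssim T^{-\kappa}\lambda^{m/s}\|V\|_{s/2}.$$

*Proof.* Put $D=D_\Xi$ and $W=V^{1/2}$. For $1\le k,l\le T$ let $\mathcal K_{kl}=DKU(k-l)D^*$. We have $|T^{-1}\sum_{k=1}^Te^{-ikt}|\ge\cos1$ for $0\le t\le1/T$. Hence
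$$\|\Pi D^*VD\Pi\|_{S^s}=\|WD\Pi D^*W\|_{S^s}\lesssim T^{-2}\Big\|\sum_{k,l}W\mathcal K_{kl}W\Big\|_{S^s}.\tag{15}$$
By (2) and (14),
$$\|W\mathcal K_{kk}W\|_{S^s}\lesssim\lambda^{m/s}\|W\|_s^2.\tag{16}$$

**Step 1: the kernel for $k>l$.** Insert Lemma 3 into $\mathcal K_{kl}(x,x')$. The term indexed by $\gamma$ is an integral in $(y,y')$ against $\phi(y)\phi(y')$. Its phase has gradient
$$L\big(\Xi(x)-\nabla_xd,\ -\Xi(x')-\nabla_{x'}d\big)+O(hL^2e^{CT}),\qquad d=d(x,\gamma x').$$
The higher derivatives of the phase, up to any fixed order, are $O(1)$. Integration by parts makes the term smaller than any prescribed power of $h$, unless
$$|\Xi(x)-\nabla_xd|+|\Xi(x')+\nabla_{x'}d|\le L^{-1/2}.$$
The term also vanishes unless $|d-(k-l)|\le2t_0$. These two conditions confine $\gamma x'$ to a ball of radius $3t_0$, so at most one $\gamma$ satisfies them. If one does, we call $(k,x)$ and $(l,x')$ *related*.

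For unrelated pairs, $\mathcal K_{kl}(x,x')=O(h)$. For related pairs, put $v=(x,\Xi(x))$ and $v'=(x',\Xi(x'))$. The bounds in §2.2 give
$$\operatorname{dist}(v,\Phi_dv')\le e^{CT}L^{-1/2},\qquad|\mathcal K_{kl}(x,x')|\lesssim\lambda^{m/2}J(v',d)^{-1/2}.\tag{17}$$
The case $k<l$ follows by taking adjoints.

**Step 2: Anosov flows.** By (3), (5), (16) and (17),
$$\|W\mathcal K_{kl}W\|_{S^s}\lesssim e^{-c|k-l|}\lambda^{m/s}\|W\|_s^2.$$
Summing in (15) proves the proposition with $\kappa=1$.

**Step 3: a change of time.** In general it suffices to take $s=p$. The other cases follow by interpolating the linear map $V\mapsto\Pi D^*VD\Pi$ with its trivial bound $L^\infty\to S^\infty$.

Let $\mathcal X=\{1,\dots,T\}\times\Omega_0$, and define $\mathcal Tu(k,x)=D\chi U(k)u(x)$. Then $\mathcal K=\mathcal T\mathcal T^*$ has blocks $\mathcal K_{kl}$. The right side of (15) is at most $T^{-1}\|W\mathcal KW\|_{S^p}$. As $1-2/p=m/p$, it is enough to prove
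$$\|W\mathcal KW\|_{S^p}=\|\mathcal T^*V\mathcal T\|_{S^p}\lesssim T^{2/p}\lambda^{m/p}\|W\|_p^2.\tag{18}$$

For $X=(k,x)$ put $v_X=\Phi_{-k}(x,\Xi(x))$. Cover $M$ by finitely many balls $B(o,t_0)$ and split $\mathcal X$ according to the base point of $v_X$. By the triangle inequality for $\mathcal T^*V\mathcal T$, we may replace $\mathcal X$ by one of these pieces.

For a unit vector $v$ based in $B(o,3t_0)$, let $\pi(v)=\Phi_tv$, where $t$ is the time of closest approach to $o$ on the short geodesic through $v$. Thus $|t|\le6t_0$. By uniform convexity, $\pi$ is smooth and constant along short flow segments. Define
$$j_X(t)=J(\pi(v_X),t)^{1/m},\qquad\tau_X(t)=\int_{1/2}^tj_X^{-2},\qquad I_X=[\tau_X(k),\tau_X(k+\tfrac14)].$$
By (4), $|I_X|\approx j_X(k)^{-2}$, and $e^{-CT}\le j_X\le e^{CT}$ on $[1/2,T+1]$.

Let $X=(k,x)$ and $X'=(l,x')$ be related, with $k>l$. By (17), $v_X$ is within $e^{CT}L^{-1/2}$ of $\Phi_tv_{X'}$ for some $|t|\le2t_0$. So $\pi(v_X)$ and $\pi(v_{X'})$ are within $e^{CT}L^{-1/2}$ of each other. Hence $j_X,\tau_X$ agree with $j_{X'},\tau_{X'}$ on $[1/2,T+1]$ up to $L^{-1/4}$. This error is negligible compared with the lower bounds $e^{-CT}$. In particular, $I_X\cap I_{X'}=\emptyset$.

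Moreover, $v'=\Phi_a\pi(v_{X'})$ with $|a-l|\le6t_0$ and $|a+d-k|\le8t_0$. By (6) and (4), for $\tau\in I_X$ and $\tau'\in I_{X'}$,
$$J(v',d)^{1/m}\gtrsim j_{X'}(l)j_{X'}(k)\int_l^{k+1/4}j_{X'}^{-2}\gtrsim\frac{|\tau-\tau'|}{(|I_X||I_{X'}|)^{1/2}}.$$

We draw two conclusions. First, whenever $k\ne l$,
$$|\mathcal K(X,X')|\Big(\frac{|\tau-\tau'|}{(|I_X||I_{X'}|)^{1/2}}\Big)^{m/2}\lesssim\lambda^{m/2}\qquad(\tau\in I_X,\ \tau'\in I_{X'}).\tag{19}$$
For unrelated pairs this holds because the left side is at most $he^{CT}$.

Second, the set $\mathcal X_\tau=\{X:\tau\in I_X\}$ contains no related pairs. Therefore
$$\|\mathbf 1_{\mathcal X_\tau}\mathcal T\|^2\le\max_k\|\mathcal K_{kk}\|+O(Th)\lesssim1\qquad(\tau\in\mathbb R).\tag{20}$$

**Step 4: interpolation.** Let $R_z$ be convolution on $\mathbb R$ with the entire family of distributions $|\tau|^z/\Gamma(\frac{z+1}2)$. For $\operatorname{Re}z=-1$ it is bounded on $L^2$, with norm $O(e^{C|z|})$. On the strip $-1\le\operatorname{Re}z\le m/2$, define
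$$\mathcal K_z(X,X')=e^{z^2}(|I_X||I_{X'}|)^{-1-z/2}\langle R_z\mathbf 1_{I_{X'}},\mathbf 1_{I_X}\rangle\,\mathcal K(X,X').$$
For fixed $\lambda$ this is a bounded analytic family of kernels, and $\mathcal K_0=\mathcal K/\Gamma(1/2)$. Let $\mathcal K_z^\circ$ be obtained by deleting the blocks with $k=l$. This at most doubles the operator norm.

For $f_1,f_2\in L^2(\mathcal X)$ we have
$$\langle\mathcal K_zf_1,f_2\rangle=e^{z^2}\langle R_zF_1,F_2\rangle_{L^2(\mathbb R;L^2(M))}.$$
Here $F_1(\tau)=\mathcal T^*(\mathbf 1_{\mathcal X_\tau}|I_X|^{-1-z/2}f_1)$, and $F_2$ is defined in the same way from $f_2$ and $\bar z$. If $\operatorname{Re}z=-1$, then (20) gives
$$\int\|F_i(\tau)\|_2^2d\tau\lesssim\int_{\mathcal X}\int_{I_X}|I_X|^{-1}|f_i(X)|^2\,d\tau\,dX=\|f_i\|_2^2.$$
So $\|\mathcal K_z^\circ\|\lesssim1$ on that line. If $\operatorname{Re}z=m/2$, then (19) gives $|\mathcal K_z^\circ(X,X')|\lesssim\lambda^{m/2}$.

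We may take $W$ simple. The family $W^{z+1}\mathcal K_z^\circ W^{z+1}$ has operator norm $O(1)$ on the left edge of the strip. Its $S^2$ norm is $O(\lambda^{m/2}T\|W\|_p^p)$ on the right edge. Complex interpolation at $z=0$, with parameter $2/p$, gives
$$\|W\mathcal K_0^\circ W\|_{S^p}\lesssim T^{2/p}\lambda^{m/p}\|W\|_p^2.$$
By (16), the diagonal blocks contribute $O(T^{1/p}\lambda^{m/p}\|W\|_p^2)$. This proves (18). ∎

**Proposition 11.** *If $V$ is admissible and carried by at most $L$ tubes of radius $w$, then*
$$\|\Pi V\Pi\|_{S^s}\lesssim T^{-\kappa}\lambda^{m/s}\|V\|_{s/2}+h^cN^{1/s}.$$

*Proof.* Partition $E=\{V>0\}$ into at most $L$ sets $E_i$, each contained in the $w$-tube about a geodesic $c_i$. Choose $o_i\in c_i$ at distance about $1$ from $\Omega$, and put $\Xi_i=\nabla d(\cdot,o_i)$. This unit field has uniformly bounded derivatives on $\Omega$ and is tangent to $c_i$. Let $\Xi=\Xi_i$ on $E_i$, and extend $\Xi$ to $\Omega_0$ as a measurable unit field.

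On $E_i$, the operator $1-D_\Xi-D_{-\Xi}$ agrees with $\operatorname{Op}(a_i)$, where
$$a_i(x,\xi)=e_i(x)\Big(1-\sum_\pm\hat\phi\big(L(\xi\mp\Xi_i(x))\big)\Big)\in\mathcal S_\sigma.$$
Here $e_i$ is a cutoff, smooth at scale $w$, that equals $1$ on $E_i$ and is supported in $\Omega_1$ and in the $2w$-tube.

Consider the times $|t|\le t_0$ at which a given unit speed geodesic lies over $\operatorname{supp}e_i$. If this set has diameter at most $2w^{1/2}$, then $\int|a_i|^2dt\lesssim w^{1/2}$.

Otherwise, each such time is at least $w^{1/2}$ from another one. Both corresponding points lie within $2w$ of $c_i$, so $\xi(t)=\pm\Xi_i(x(t))+O(w^{1/2})$. Then $|a_i|\lesssim Lw^{1/2}=w^{1/4}$, and again $\int|a_i|^2dt\lesssim w^{1/2}$.

Applying Lemma 5 and summing over $i$, we get
$$\|\mathbf 1_E(1-D_\Xi-D_{-\Xi})\chi\|^2\lesssim Lw^{1/2}=L^{-1}.$$
Consequently,
$$\Pi V\Pi\le3\sum_\pm\Pi D_{\pm\Xi}^*VD_{\pm\Xi}\Pi+CL^{-1}.$$
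Now apply Proposition 10, and Lemma 4 with $k=0$. ∎

## 6. Proofs of the theorems

Let $\rho=\sum\nu_j|u_j|^2$ be as in (1).

### Bounded weights

Let $p\le s<\infty$. Let $0\le V\le1$ be supported in $\Omega_0$, and take $\mathfrak m=\|V\|_1$. We claim that
$$\|\Pi V\Pi\|_{S^p}\lesssim T^{-1/p}\lambda^{m/p}\|V\|_{p/2}+h^cN^{1/p},\tag{21}$$
$$\int V\rho\lesssim T^{-\kappa}\lambda^{m/s}\|V\|_{s/2}\|\nu\|_{s'}+h^cN^{1/s}\|\nu\|_1.\tag{22}$$

As long as some $w$-tube contains more than $\mathfrak m/L$ of the remaining mass of $V$, remove it. This stops after at most $L$ steps. It gives $V=V_1+V_2$, where Proposition 11 applies to $V_1$ and Proposition 9 applies to $V_2$. Since $m\ge1$, these propositions give (21). Proposition 11 and (1) also bound $\int V_1\rho$ by the right side of (22).

For $\int V_2\rho$ there are three cases.

* If $N\ge1/r_1$, then $\mu_1(V_2)\le1\le r_1^{1/s}N^{1/s}$.
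* If $r_1\le N\le1/r_1$, then Proposition 9 gives $\mu_1(V_2)\lesssim r_1^{1/2}\le r_1^{1/6}N^{1/s}$, since $s\ge3$.
* If $N\le r_1$, then (7) gives $\mu_j(V_2)\le a_j+e^{CT}N^{1/2}$, with $\|(a_j)\|_s\lesssim T^{-1}\lambda^{m/s}\|V\|_{s/2}$. Here $N^{1/2}\le r_1^{1/6}N^{1/s}$.

In each case, (1) gives (22).

### General weights

Let $V\ge0$ be supported in $\Omega_0$, with $\|V\|_{s/2}=1$. By (8), the part of $V$ where $V\le h$ contributes $O(h\lambda^{m/s})$ to $\|\Pi V\Pi\|_{S^s}$. The part where $V>\lambda^{2n}$ has $L^1$ norm at most $\lambda^{-n}$, so it contributes $O(h)$ even in trace norm.

Let $c$ be the constant in (21) and (22). Split the rest of $V$ into $O(1/c)$ pieces, each with its nonzero values in an interval $(h^{c/2}t,t]$. After division by $t$, such a piece $\tilde V$ satisfies
$$0\le\tilde V\le1,\qquad\|\tilde V\|_1^{2/s}\le h^{-c/2}\|\tilde V\|_{s/2}.$$
For this piece, $h^cN^{1/s}\le h^{c/2}\lambda^{m/s}\|\tilde V\|_{s/2}$.

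Sum over the pieces and over the coordinate balls. For every $V\ge0$ on $M$ we obtain
$$\|\Pi V\Pi\|_{S^p}\lesssim(\lambda^m/T)^{1/p}\|V\|_{p/2},\tag{23}$$
$$\int V\rho\lesssim\lambda^{m/s}\big(T^{-\kappa}\|\nu\|_{s'}+h^{c/2}\|\nu\|_1\big)\|V\|_{s/2}.\tag{24}$$

### Proof of Theorem 1(a)

Estimate (23) extends to complex $V$ by linearity. The map $V\mapsto\Pi V\Pi$ also has norm at most $1$ from $L^\infty$ to $S^\infty$. By (8), it has norm $O(\lambda^m/T)$ from $L^1$ to $S^1$.

The function $1/\alpha(q)$ is affine in $1/q$ on each side of $q_c$. So interpolation gives
$$\|\Pi V\Pi\|_{S^{\alpha(q)'}}\lesssim(\lambda^m/T)^{1-1/\alpha(q)}\|V\|_{(q/2)'},\qquad2\le q\le\infty.$$
By (1), this is the case $\beta=\alpha(q)$. For larger $\beta$, use Hölder's inequality and the bound $\operatorname{rank}\Pi\lesssim\lambda^m/T$ from (8). ∎

### Proof of Theorem 2

For $2<q\le q_c$, the theorem follows from (24) by duality.

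For $q>q_c$ we have $2\le s<p$ and $2\delta(q)-m/s=p/s-1>0$. With $W=V^{1/2}$ and $c_0$ small, (3) and (7) give
$$\|WGW\|\le e^{CT}\lambda^{m/s}\|W\|_s^2\lesssim\lambda^{2\delta(q)-c}\|V\|_{s/2}.$$
By (7), $\mu_j(V)$ is at most $\|WGW\|$ plus the $j$th singular value of $W\chi A_0\chi W$. The theorem follows from (1) and the Schatten bound in (7). ∎

### Proof of Theorem 1(b) and (c)

Let $\beta<\alpha=\alpha(q)$, let $c$ be as in Theorem 2, and let $\nu_1\ge\nu_2\ge\dots\ge0$. By Theorem 2, the terms with $j\le\lambda^{c/2}$ contribute
$$O\big(\lambda^{2\delta(q)}(\varepsilon^\kappa+\lambda^{-c/2})\|\nu\|_\beta\big).$$
Since $\nu_j\le j^{-1/\beta}\|\nu\|_\beta$, the remaining coefficients have $\ell^\alpha$ norm at most
$$\lambda^{-\frac c2\left(\frac1\beta-\frac1\alpha\right)}\|\nu\|_\beta.$$
Apply the Frank–Sabin bound to these terms. Every fixed negative power of $\lambda$ is $O(\varepsilon^\kappa)$, so $C_{q,\beta}\lesssim\varepsilon^\kappa\lambda^{2\delta(q)}$. ∎
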